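# Exact Results on the Ground State Degeneracy of Random Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\pm h$ random-field Ising magnet (RFIM) in dimension $d\ge2$ has strictly positive ground state entropy and paramagnetic response for every $0<H\le 2d$, where $H=h/J$. This includes the ferromagnetic phase, where numerical work had found the entropy to vanish. As $H\to0$ both quantities decay as $\exp[-\Theta(H^{-4/3})]$ for $d=2$ and as $\exp[-\Theta(H^{-d})]$ for $d\ge3$. The entropy has a spike at every rational $H\le 2d-1$, is constant for $2d-1<H<2d$, and has a last spike at $H=2d$. Positivity also holds for the dilute antiferromagnet in a field (DAFF).

---

In a random magnet the local fields compete with the exchange interaction [1]. When the disorder is discrete this competition can end in an exact tie, so that a cluster of spins reverses at no cost in energy. A positive density of such clusters leaves a residual entropy at zero temperature.

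In two or more dimensions, most of what is known about these ties comes from computation. Minimum-cut algorithms give exact ground states [2] and have been extended to describe all of them [3,4]. With this method Bastea and Duxbury [4] found positive entropy and paramagnetic response on square and cubic lattices, even at irrational $H$, with spikes at some rational values. Here we answer three questions by proof, for every $d\ge2$: (1) For which fields is the degeneracy extensive? (2) How large is it at weak disorder? (3) Which rational fields carry a spike?

The RFIM on $\mathbb Z^d$ has the Hamiltonian
$$\mathcal H_{RFIM}=-J\sum_{(ij)}\sigma_i\sigma_j-h\sum_i\eta_i\sigma_i ,\tag{1}$$
where $J,h>0$ and the $\eta_i=\pm1$ are independent fair signs. The DAFF has
$$\mathcal H_{DAFF}=J\sum_{(ij)}x_ix_j\sigma_i\sigma_j-h\sum_i x_i\sigma_i ,\tag{2}$$
where each site is occupied ($x_i=1$) independently with probability $p\in(0,1)$. Until the last part of the paper we consider the RFIM. Brackets denote disorder averages, and $c,C,C_1,\dots$ are positive constants depending only on $d$.

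Ground state counts can depend on the boundary condition, so in the spirit of Ref. [5] we allow all of them. Let $\mathcal G_n(H)$ be the set of configurations in a cube of side $n$ that are ground states for some choice of the spins just outside it. The restriction of a ground state to a subcube is a ground state there, given the spins around it. Hence $\ln|\mathcal G_n|$ is subadditive, and the entropy
$$s(H)=\lim_{n\to\infty}n^{-d}\langle\ln|\mathcal G_n(H)|\rangle=\inf_n n^{-d}\langle\ln|\mathcal G_n(H)|\rangle\tag{3}$$
exists. For a given boundary condition, let $D$ be the number of ground states, and call a spin *free* if it takes both values among them. The fraction of free spins is the paramagnetic order parameter of Ref. [4]. We write $m(H)$ for any limit point of its average as $n\to\infty$, with nonrandom boundary conditions (fixed, open or periodic).

**Theorem.** *Let $d\ge2$. Put $\alpha=4/3$ if $d=2$ and $\alpha=d$ if $d\ge3$.*

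*(1) Both $s(H)$ and $m(H)$ are strictly positive for $0<H\le2d$, and both vanish for $H>2d$.*

*(2) For all sufficiently small $H$,*
$$e^{-CH^{-\alpha}}\le s(H),\,m(H)\le e^{-cH^{-\alpha}}.\tag{4}$$

*(3) Let $\mathcal S$ consist of $2d$ and all rationals in $(0,2d-1]$. At every $H_1\in\mathcal S$,*
$$s(H_1)>\limsup_{H\to H_1,\ H\ne H_1}s(H).$$
*On $(2d-1,2d)$ the entropy is constant. Moreover, $\mathcal S$ is exactly the set of positive fields at which the ground states of some finite sample with fixed boundary spins change.*

*Parts (1) and (2) also hold with $s$ replaced by any limit point of $n^{-d}\langle\ln D\rangle$.*

For $d\ge3$, weak disorder preserves ferromagnetic order [6], and on the cubic lattice the order is lost at $H_c\approx2.21$ [7]. Ref. [4] reported that the entropy vanishes at irrational $H<H_c$. By the theorem it is positive there, although exponentially small as $H\to0$.

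For $d=2$, Ref. [4] estimated $s\propto\exp(-1/H^2)$ from the domain size then accepted. Ding and Wirth [8] later proved that the correlation length for Gaussian fields is $\exp[\Theta(H^{-4/3})]$. Their exponent is tied to the matching theorem of Leighton and Shor [9]. That line of work has since been refined in the continuum [10] and carried over to the random-bond Potts model with non-Gaussian disorder [11]. It does not address degeneracy, which is absent for Gaussian fields. Part (2) shows that exact ties occur at a rate governed by the same exponent.

The degeneracy of the $\pm h$ model is well understood on chains [12] and has been studied on Cayley trees [13]. On the square lattice, spikes at $H=2+2/n$ were predicted in Ref. [14]. They were observed, along with weaker ones, in Ref. [4]. Energy singularities at integer $H$ were seen on the cubic lattice [7]. Lower bounds on the entropy from locally degenerate patterns have been used for other disordered Ising models [15]. We know of no earlier proof of any of the three parts of the theorem for $d\ge2$.

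Our method is to surround a cluster by spins that no boundary condition can reverse. Describe a configuration by its set $P$ of up spins, and write $\eta(P)=\sum_{i\in P}\eta_i$. In units of $2J$ and up to a constant, the energy is
$$E(P)=(\text{number of broken bonds})-H\eta(P).\tag{5}$$
It is submodular: $E(P\cup P')+E(P\cap P')\le E(P)+E(P')$. There is therefore a largest ground state $P^+$ and a smallest one $P^-$, and the free spins form $P^+\setminus P^-$.

For finite $A\subset\mathbb Z^d$, let $\partial A$ be the set of bonds leaving $A$, and put $\Phi(A)=|\partial A|-H\eta(A)$. Call a nonempty $A$ an *up anchor* if $\Phi(A)<\Phi(A')$ for every proper subset $A'$. A *down anchor* is an up anchor for $-\eta$. Anchors have four properties.

(a) Every ground state is up on every up anchor in the interior of the sample. Indeed, submodularity gives $E(P\cup A)-E(P)\le\Phi(A)-\Phi(A\cap P)$, which is negative unless $A\subset P$.

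(b) Being an up anchor is an increasing event in the fields on $A$. This is because $\Phi(A)-\Phi(A')$ involves the fields only through $-H\eta(A\setminus A')$.

(c) A set with $\Phi<0$ contains an up anchor. Take a minimizer of $\Phi$ among its subsets that is minimal under inclusion.

(d) A box with sides $a_1,\dots,a_d$ and all fields positive is an up anchor if
$$H>\sum_{i=1}^d 2/a_i .\tag{6}$$
To see this, remove a nonempty set $U$ from the box. A lattice line through the box keeps at least two boundary bonds unless its whole segment lies in $U$. The boundary thus shrinks by at most $\sum_i2|U|/a_i<H|U|$.

Now let $B$ be a finite connected set, all of whose outside neighbors lie in anchors. The spins of $B$ then minimize their energy independently of the rest of the sample. Give each $v\in B$ the *charge*
$$q_v=H\eta_v+(\text{anchored up neighbors})-(\text{anchored down neighbors}).\tag{7}$$
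Start with $B$ down and turn up a subset $B'$. The energy changes by the number of bonds between $B'$ and $B\setminus B'$, minus $q(B')$.

We call $B$ *reversible* if the bonds within it form a tree, $q(B)=0$, and deleting any bond of the tree cuts off a charge of modulus at most 1. In that case $q(B')$ is a signed sum of these cut-off charges over the bonds joining $B'$ to $B\setminus B'$. The energy change is therefore never negative, and it vanishes for $B'=B$. Both uniform states of $B$ are optimal.

A reversible set is a connected component of the set of free spins. Distinct occurrences are thus disjoint, nonadjacent, and can be reversed independently. If an event involving finitely many fields has probability $w$ and makes a given set reversible, counting its translates gives
$$s\ge w\ln2,\qquad m\ge w .\tag{8}$$
The same count bounds $n^{-d}\langle\ln D\rangle$ from below. In the other direction $D\le2^{Cn^{d-1}}|\mathcal G_{n-2}|$, so every upper bound on $s$ also applies to $D$.

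We first construct a reversible pair at every $H\le2d$. Such pairs are the two-level systems observed in Ref. [4]. Suppose $H\le2$. Order the sites lexicographically, comparing the last coordinate first, so that $x=0$ and $y=e_1$ are consecutive. For a cutoff $R$, let $\pi$ be the probability that the origin is the first site of some up anchor of diameter at most $R$. Impose three conditions:

- $\eta_x=1$ and $\eta_y=-1$.
- Each of the $2d-1$ neighbors of the pair that come after $y$ is the first site of such an up anchor.
- Each of the $2d-1$ neighbors that come before $x$ is the last site of such a down anchor.

The site $x$ then has $d-1$ up and $d$ down anchored neighbors, and $y$ has the reverse. So $q_x=-q_y=H-1$, and the pair is reversible.

The three conditions involve disjoint sets of fields. By (b) and the Harris inequality [16], the second has probability at least $\pi^{2d-1}$. By symmetry so does the third. Hence
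$$w\ge\tfrac14\,\pi^{4d-2}.\tag{9}$$
A positive cube of side $\lfloor2d/H\rfloor+1$ is an anchor by (6). For large enough $R$ this gives $\pi\ge2^{-(2d/H+1)^d}$. We have proved part (1) for $H\le2$ and the lower bound in (4) for $d\ge3$.

For $H>2$, write sites as $(t,z)$ with $t\in\mathbb Z$ and $z\in\mathbb Z^{d-1}$. A set with fixed $t$ is a *slice*, and $z=0$ is the *axis*. Let $S$ be a subset of $\{\pm e_2,\dots,\pm e_d\}$ containing no opposite pair. A slice has *type $S$* if, off the axis, its field is positive exactly where $z\cdot e\ge1$ for some $e\in S$.

Within such a slice, the axis site has $2k$ more negative than positive neighbors, where $k=d-1-|S|$. Any $k\in\{0,\dots,d-1\}$ can be obtained. Each neighbor $e$ lies in arbitrarily large $(d-1)$-dimensional cubes of constant field. For $e\in S$ these lie in $\{z\cdot e\ge1\}$. For $e\notin S$ they lie in $\{z\cdot e\ge1,\ z\cdot e'\le0\text{ for all }e'\in S\}$. Since $H>2$, Eq. (6) with $a_1=1$ makes these cubes anchors. Here and below, only the fields on $B$ and on finitely many anchors need to be prescribed, so each pattern has $w>0$.

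Make slice 0 entirely negative and slice 3 entirely positive. Give slice 1 a positive axis field and a type with $k=\lceil H/2\rceil-1$. Give slice 2 the fields opposite to those of slice 1. The axis sites of slices 1 and 2 have charges $\pm(H-2k-1)$, of modulus at most 1, so they form a reversible pair for $2<H\le2d$. For $H>2d$ every site is an anchor by itself. This completes part (1).

In two dimensions the positive square gives only $\pi\ge\exp(-CH^{-2})$. Equation (9), however, accepts anchors of any shape, and rough ones are far more common. We find them by the multiscale construction underlying Refs. [8,9], written here for $\pm1$ fields.

Fix an integer $K\ge1$, and put $\delta=K^{-1/2}$, $\ell_j=8^{2K-j}$ for $1\le j\le K$, and $L=\ell_1$. At level $j$, divide $[0,L]$ into intervals $I$ of length $\ell_j$. Let $T_I(x)=\delta\,\mathrm{dist}(x,\mathbb R\setminus I)$. Starting from $f_0=0$, define
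$$f_j=f_{j-1}+\sum_{I\text{ of level }j}\epsilon_IT_I .$$
To choose $\epsilon_I$, inspect the set $V_I$ of sites $(x,y)$ with $x$ in the middle half of $I$ and $|y-f_{j-1}(x)|\le\delta\ell_j/8$. Set $\epsilon_I=1$ if $\eta(V_I)>0$, and $\epsilon_I=-1$ otherwise. Finally let
$$A=\{(x,y)\in\mathbb Z^2:\ 1\le x\le L,\ -L\le y\le f_K(x)\}.$$
All the graphs and inspected sets lie in $|y|<L$.

On the middle half of $I$ we have $T_I\ge\delta\ell_j/4$. So $V_I$ lies at vertical distance at least $\delta\ell_j/8$ from the graph of $f_j$. It is below that graph if $\epsilon_I=1$ and above it otherwise. All later graphs and inspected sets stay within $\frac\delta2\sum_{i>j}\ell_i\le\delta\ell_j/14$ of that graph. It follows that no site is inspected twice, that $V_I\subset A$ when $\epsilon_I=1$, and that $V_I$ misses $A$ otherwise. Uninspected fields contribute zero to $\langle\eta(A)\rangle$.

For a sum $X$ of $\nu$ fair signs, $\langle X^4\rangle\le3\nu^2$ and Hölder's inequality give $\langle\max(X,0)\rangle\ge\sqrt{\nu/12}$. Since $\delta\ell_j\ge8$, we have $|V_I|\ge\delta\ell_j^2/16$. Therefore
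$$\langle\eta(A)\rangle=\sum_I\langle\max(\eta(V_I),0)\rangle\ge\sum_{j=1}^K\frac L{\ell_j}\,\frac{\sqrt\delta\,\ell_j}{14}=\frac{K^{3/4}L}{14}.\tag{10}$$

The derivatives $T_I'$ are orthogonal Haar functions. Whatever the signs, $\int(f_K')^2=K\delta^2L=L$, and so $\int|f_K'|\le L$. The boundary of $A$ has $2L$ vertical bonds, at most $2(2L+1)$ bonds on its two sides, and at most $L+\int|f_K'|$ bonds between columns. Thus $|\partial A|\le9L$.

Take $H\le2$ and $K=\lceil(140/H)^{4/3}\rceil$. Then $\langle H\eta(A)\rangle\ge10L$, while $H\eta(A)\le6L^2$ always. Hence $\Phi(A)<0$ with probability at least $1/(6L)$. By (c), the rectangle $[1,L]\times[-L,L]$ contains an up anchor with at least this probability. Its first site has at most $3L^2$ possible positions. With $R=3L$, translation invariance gives
$$\pi\ge\frac1{18L^3}\ge e^{-CH^{-4/3}}.$$
Together with (8) and (9), this proves the lower bound in (4) for $d=2$.

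The upper bounds rest on the following estimate. For a cube $Q$ of side $\ell=2^K$, $K\ge1$, with probability at least $1-1/\ell$,
$$|\eta(A)|\le CK^{1/\alpha}|\partial A|\quad\text{for all }A\subset Q.\tag{11}$$
This is a lattice form of the matching bounds of Refs. [9,17].

For $d=2$, let $M(g)=\max_A|g(A)|/|\partial A|$, taken over nonempty $A\subset Q$. For independent standard Gaussians $g$, Proposition 2.2 of Ref. [8] states that the maximum of $g(A)/|\partial A|$ over simply connected $A$ exceeds $C_1(\ln\ell)^{3/4}+u$ with probability at most $e^{-u^2/2}$. The argument following it there fills holes to pass to connected sets, and boundaries add over components. Thus $M(g)$ exceeds $\lambda=C_1(\ln \ell)^{3/4}+u$ with probability at most $2e^{-u^2/2}$.

Put $\eta=\operatorname{sign}g$. The conditional mean of $g$ given $\eta$ is $\sqrt{2/\pi_0}\,\eta$, where $\pi_0=3.14\ldots$, and $M$ is convex and homogeneous. For $u\ge1$, Jensen's inequality gives
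$$\big\langle(\sqrt{2/\pi_0}\,M(\eta)-\lambda)_+\big\rangle\le\big\langle(M(g)-\lambda)_+\big\rangle\le2e^{-u^2/2}.$$
Markov's inequality with $u^2=2\ln(2\ell)$ yields (11).

For $d\ge3$, let $\bar\eta_j$ be the function obtained by averaging $\eta$ over dyadic subcubes of side $2^j$. By Hoeffding's inequality and a union bound over the at most $2\ell^d$ subcubes, with probability at least $1-1/\ell$ we have
$$|\bar\eta_j|\le b_j=\min\{1,\,C_2(K2^{-jd})^{1/2}\}\qquad(0\le j\le K).$$
Write $\eta=\bar\eta_K+\sum_{j=1}^K(\bar\eta_{j-1}-\bar\eta_j)$. On a subcube of side $2^j$, the $j$th difference has mean zero and modulus at most $2b_{j-1}$. Its sum over the part of $A$ in that subcube is bounded by $2b_{j-1}$ times the smaller of the volumes of $A$ and its complement there. By the isoperimetric inequality for a cube [18], that volume is at most $2^j$ times the number of bonds of $\partial A$ inside the subcube. Using also $|A|\le\ell|\partial A|$, we get
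$$|\eta(A)|\le4|\partial A|\sum_{j=0}^K2^jb_j .$$
Because $d>2$, the last sum is bounded by two geometric series meeting at $2^j\approx K^{1/d}$. This proves (11).

For small $H$, choose $K=\lfloor c_1H^{-\alpha}\rfloor$ with $c_1$ so small that (11) implies $H|\eta(A)|\le|\partial A|/2$. Suppose (11) holds. Let $A$ be the up set of a member of $\mathcal G_\ell$, with $b$ broken bonds inside $Q$. Comparison with the configuration that is down on $Q$ gives
$$b\le H\eta(A)+|\partial Q|\le\tfrac12(b+|\partial Q|)+|\partial Q|,$$
so $b\le6d\ell^{d-1}$. The broken bonds determine a configuration up to a global sign, so $|\mathcal G_\ell|\le2(d\ell^d+1)^{6d\ell^{d-1}}$. When (11) fails we use $|\mathcal G_\ell|\le2^{\ell^d}$. The infimum in (3) now gives
$$s(H)\le C\,\frac{\ln\ell}{\ell}\le e^{-cH^{-\alpha}}.\tag{12}$$
Tiling a large sample by these cubes also shows that any choice of ground state has on average at most $8d/\ell+o(1)$ broken bonds per site. We return to the upper bound on $m$ after treating the spikes.

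A spike is produced by a reversible set with nonzero net field. Suppose that at $H_1$ a pattern of probability $w>0$ makes $B$ reversible, with $\eta(B)\ne0$. For fixed $n$ there are finitely many samples and boundary conditions, and all energies are affine in $H$. Hence $\mathcal G_n(H)\subset\mathcal G_n(H_1)$ for $H$ close enough to $H_1$.

The set $\mathcal G_n(H_1)$ is a product, with one factor of size at most $2^{|B|}$ for each occurrence of the pattern. At $H\ne H_1$ the two uniform states of $B$ differ in energy by $|(H-H_1)\eta(B)|$, so one of them is excluded. Each occurrence therefore lowers $\ln|\mathcal G_n|$ by at least $2^{-|B|}$. Bound $s(H)$ by the $n$th term in (3), let $H\to H_1$, and then let $n\to\infty$. The result is
$$\limsup_{H\to H_1,\ H\neq H_1}s(H)\le s(H_1)-w\,2^{-|B|}.\tag{13}$$

We now build such a set for each $H\in\mathcal S$. Let $N$ be the least positive integer for which $NH$ is an even integer. Put $\phi_0=-1$, and for $1\le t\le N$ let $\phi_t\in(-1,1]$ be congruent to $tH-1$ modulo 2. Then $\phi_N=1$, $\phi_t<1$ for $t<N$, and
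$$\phi_t-\phi_{t-1}=H-2k_t,\qquad \tfrac H2-1\le k_t<\tfrac H2+1,\tag{14}$$
with integers $k_t\ge0$.

The set $B$ will run along the axis through consecutive slices, and all slices beyond its ends will be entirely negative. Each end then contributes an extra charge $-1$. Suppose that the remaining charges of the slices are the increments of a sequence running from $-1$ to $1$ within $[-1,1]$. Then $q(B)=0$, and the charges cut off by the axis bonds are the intermediate terms of the sequence, as reversibility requires. There are three cases, and in each of them $\eta(B)=N$.

The first case is $2<H\le2d-2$ or $H=2d$. Here $k_t\le d-1$. (For $H=2d$ we have $N=1$ and $k_1=d-1$.) Give slice $t$ a positive axis field and a type with $k=k_t$. Its charge is $H-2k_t$, and its neighbors are anchored as shown above.

The second case is $H\le2$, where $k_t\in\{0,1\}$ and $k_1=0$. The anchors must now be thick along the axis. Fix an integer $R>2d/H$. Represent a step with $k_t=1$ by one slice of type $\{e_3,\dots,e_d\}$ with a positive axis field. Represent a step with $k_t=0$ by $2R+1$ slices with $k=0$ and axis fields $+,-,+,\dots,+$. Along these slices the cut-off charge alternates between $\phi_{t-1}$ and $\phi_t$. Give them type $\{\kappa e_2,e_3,\dots,e_d\}$. The sign $\kappa=\pm1$ is constant on each maximal run of $k=0$ slices and alternates from one run to the next.

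Every positive neighbor of $B$ lies in a positive cube of side $R$, since $B$ and all the runs are longer than $R$. For the negative neighbors, let $I_\kappa$ be the set of $t\in\mathbb Z$ whose slice is negative at $\kappa e_2$. The sets $I_+$ and $I_-$ cover $\mathbb Z$. Each maximal interval of $I_\kappa$ is either infinite or contains a run of the opposite sign, so it is longer than $R$. The field is negative throughout
$$\{t\in I_\kappa,\quad\kappa z_2\ge0,\quad z_i\le0\ (i\ge3),\quad z\ne0\}.$$
Every negative transverse neighbor of $B$ lies in a cube of side $R$ in one of these two regions. The two end neighbors lie in negative half-spaces. By (6), all neighbors are anchored.

The third case is $H=2d-2+\theta$ with $0<\theta\le1$. The increments in (14) are now $\theta$ or $\theta-2$. The second kind cannot occur twice in a row, because $2\theta-4\le-2$. For an increment $\theta$, use a slice of type $\emptyset$ with a positive axis field.

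For an increment $\theta-2$, make the axis field negative, and add to $B$ the two sites $(t,e_2)$ and $(t,2e_2)$, both with positive field. In the rest of this slice, take the field positive for $z_2\le0$ and negative for $z_2\ge1$. These two-site branches are not adjacent to one another, so $B$ is a tree. Every neighbor of $B$ lies on a ray of constant field within its own slice. Since $H>2d-2$, a long segment of that ray is an anchor by (6).

From the tip of the branch to the axis, the three charges are
$$\theta-1,\qquad\theta,\qquad-\theta-1 .$$
They sum to $\theta-2$, and the net field of the three sites is $+1$. The branch bonds cut off the charges $\theta-1$ and $2\theta-1$, both in $[-1,1]$. So $B$ is reversible. For example, on the square lattice at $H=14/5$ the construction gives three positive dimers joined by one negative site. The exchange cost 14 of reversing them balances the field gain $5H$.

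Equation (13) now gives a spike at every point of $\mathcal S$. It remains to treat $2d-1<H<2d$. Fix the boundary spins, and call a spin *wrong* if it opposes its field. In a ground state a wrong spin agrees with all its neighbors, since otherwise flipping it changes $E$ by at most $2d-2-H<0$. Two adjacent wrong spins would therefore have the same field, and flipping both would change $E$ by at most $4d-2-2H<0$.

The wrong spins thus form a set $W$ of nonadjacent sites, each surrounded by fields or boundary spins opposite to its own field. Any such set has energy $-(2d-H)|W|$ relative to $\sigma=\eta$. The ground states correspond to the largest sets $W$, and these do not depend on $H$. Hence $s$ is constant on this interval.

Finally, the energies (5) have integer coefficients, so two that agree at an irrational $H$ agree identically. The ground states of a finite sample therefore cannot change at an irrational field. This completes part (3).

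We turn to the upper bound on the paramagnetic response, which requires showing that large free regions are rare. Tile the sample by cubes of side $r$. If neither $P^+$ nor $P^-$ has a broken bond inside a cube, that cube is either entirely free or entirely frozen. By the bound following (12), the remaining cubes cover an average fraction at most $16d\,r^d/\ell+o(1)$ of the sample.

Suppose a cube is entirely free, and raise a nonempty set $U$ of its fields from $-1$ to $+1$. The energy of each $P$ falls by $2H|P\cap U|$. The old ground state $P^+$ contains $U$ and so obtains the largest possible decrease. Every new ground state must then contain $U$, and the cube is no longer entirely free. Given the fields outside the cube, the field patterns that make it entirely free therefore form an antichain. By Sperner's theorem [19], their total probability is at most $r^{-d/2}$. Choosing $r=\lfloor\ell^{2/(3d)}\rfloor$ gives
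$$m(H)\le16d\,r^d/\ell+r^{-d/2}\le C\ell^{-1/3}\le e^{-cH^{-\alpha}}.\tag{15}$$
This completes part (2) and the proof of the theorem.

For the DAFF, positivity is elementary, because vacancies can isolate a cluster. Let $0<H\le2d$ and $k=\lceil H\rceil-1$. Occupy the sites $0$ and $e_1$ and $k$ further neighbors of each, placed as mirror images and beginning with $-e_1$ and $2e_1$. Leave all other sites adjacent to this cluster vacant.

If $k=1$, each added site has one occupied neighbor and $H>1$. If $k\ge2$, each has at most two and $H>2$. The added spins therefore follow the field. In units of $J$, the central pair has energy
$$\sigma\sigma'-(H-k)(\sigma+\sigma'),\qquad0<H-k\le1 .$$
Both antiparallel states minimize it, and they have opposite staggered magnetization. Such clusters have positive density. So the entropy and the staggered paramagnetic response are positive for all $0<H\le2d$ and $0<p<1$.

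We have reached two conclusions.

(i) Extensive degeneracy persists over the whole range $0<H\le2d$, including the ordered phase. In the RFIM the entropy and paramagnetic response obey the two-sided bounds (4), with exponent $4/3$ in two dimensions and $d$ in higher dimensions.

(ii) The rational fields at which the RFIM entropy (3) has a spike are exactly those in $(0,2d-1]$, together with $2d$.

We have not determined the constants in (4). Nor have we proved that the infinite-volume entropy is continuous at every irrational $H<2d-1$, since our arguments do not exclude a jump caused by a bulk first-order transition.

---

[1] T. Nattermann, in *Spin Glasses and Random Fields*, edited by A. P. Young (World Scientific, Singapore, 1997).

[2] A. T. Ogielski, Phys. Rev. Lett. **57**, 1251 (1986).

[3] A. K. Hartmann, Physica A **248**, 1 (1998).

[4] S. Bastea and P. M. Duxbury, Phys. Rev. E **58**, 4261 (1998), cond-mat/9801108; S. Bastea, cond-mat/9807260.

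[5] M. Aizenman and E. H. Lieb, J. Stat. Phys. **24**, 279 (1981).

[6] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988).

[7] J.-C. Anglès d'Auriac and N. Sourlas, Europhys. Lett. **39**, 473 (1997).

[8] J. Ding and M. Wirth, Duke Math. J. **172**, 1781 (2023). The proposition number refers to arXiv:2011.08768.

[9] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989); M. Talagrand, *Upper and Lower Bounds for Stochastic Processes* (Springer, 2014).

[10] X. Cheng, F. Otto and M. Palmieri, arXiv:2609.08726.

[11] Z.-Y. Su and X. Sun, arXiv:2612.07742.

[12] B. Derrida, J. Vannimenus and Y. Pomeau, J. Phys. C **11**, 4749 (1978); P. M. Bleher, J. Ruiz and V. A. Zagrebnov, J. Stat. Phys. **84**, 1077 (1996).

[13] R. Bruinsma, Phys. Rev. B **30**, 289 (1984).

[14] I. Morgenstern, K. Binder and R. M. Hornreich, Phys. Rev. B **23**, 287 (1981).

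[15] L. Pack and R. A. Puri, math-ph/0104020.

[16] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[17] P. W. Shor and J. E. Yukich, Ann. Probab. **19**, 1338 (1991). For related bounds in the RFIM, see D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[18] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[19] E. Sperner, Math. Z. **27**, 544 (1928).
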